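\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\Exc}{Exc}
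\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NEb}{\overline{\mathrm{NE}}}

\begin{document}

\title[Termination with scaling for generalized pairs]{A Direct Proof of the Existence of a Terminating MMP \\ for Log Canonical Generalized Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsakanikas and Xie proved that an NQC log canonical generalized pair, $\Q$-factorial or not, admits a terminating MMP with scaling of an ample divisor if it has a minimal model in the sense of Birkar-Shokurov or is not pseudo-effective. We derive this theorem directly from the foundations of the MMP. We use neither the Liu-Xie theorem on pairs polarized by an ample divisor nor Birkar's termination criterion. The main new ingredient is an elementary bound for Cartier indices, which comes from Nadel vanishing on a product with $\PP^1$.
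\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

Generalized pairs, defined by Birkar and Zhang \cite{BZ16}, now have a Minimal Model Program (MMP) as general as that of usual pairs. Thanks to \cite{HL23,Xie22,LX23b}, every step of the program exists for NQC log canonical generalized pairs, with no $\Q$-factoriality assumption. The purpose of this paper is to give a simpler proof of the following termination theorem of Tsakanikas and Xie \cite[Theorem A]{TX23}.

\begin{thmA}[= Theorem \ref{thm:main}]\label{thmA}
Let $(X/Z,B+M)$ be an NQC log canonical generalized pair satisfying one of the following conditions:
\begin{enumerate}[\normalfont (a)]
\item it has a minimal model in the sense of Birkar-Shokurov over $Z$;
\item $K_X+B+M$ is not pseudo-effective over $Z$.
\end{enumerate}
Then, for every $\R$-Cartier $\R$-divisor $A$ on $X$ which is ample over $Z$, some $(K_X+B+M)$-MMP over $Z$ with scaling of $A$ terminates. It ends with a minimal model in case {\normalfont (a)} and with a Mori fiber space in case {\normalfont (b)}. In particular, {\normalfont (a)} is equivalent to the existence of a minimal model over $Z$ in the usual sense.
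\end{thmA}

In \cite{TX23} it is also assumed that $A$ is effective, that $(X,(B+A)+M)$ is log canonical and that $K_X+B+A+M$ is nef over $Z$. We do not need these assumptions, because we put $A$ in the nef part.

Theorem \ref{thmA} is due to Hashizume and Hu for usual pairs \cite[Theorem 1.7]{HH20}, and to Lazi\'c, Tsakanikas and Jiang for $\Q$-factorial generalized pairs \cite[Theorem 1.2]{LT22}. Beyond the foundations of the MMP, the proof in \cite{TX23} rests on two substantial results. The first is the existence of minimal models in the sense of Birkar-Shokurov when the boundary contains an ample divisor \cite[Theorem 1.3(1)]{LX23a}. Its proof, which builds on \cite{HH20,Has22}, goes through Iitaka fibrations, the canonical bundle formula, relative Nakayama-Zariski decompositions and the theory of log abundant pairs. The second is an extension of Birkar's termination criterion \cite[Theorem 4.1(iii)]{Bir12}, \cite[Theorem 4.1]{LT22}, which requires lifting the MMP to dlt models.

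We use neither result. The first one is instead recovered along the way, in the following form, cf.\ \cite[Theorem F]{TX23}.

\begin{thmA}[= Theorem \ref{thm:polarized}]\label{thmB}
If $(X/Z,B+M)$ is an NQC log canonical generalized pair and $H$ is ample over $Z$, then some $(K_X+B+M+H)$-MMP over $Z$ terminates.
\end{thmA}

The idea is as follows. Each nef threshold $\lambda_i$ of an MMP with scaling is a ratio of two intersection numbers. While the $\lambda_i$ stay away from zero, the length of extremal rays bounds these numbers. If Cartier indices are bounded too, then only finitely many thresholds can occur. We bound the indices along one suitable log canonical center by a count of polynomials (Proposition \ref{prop:cyclic}), and this suffices (Proposition \ref{prop:positive}). If instead $\lambda_i\to0$, then the nef divisor on the given minimal model can be added to the nef part with an arbitrarily large coefficient without losing log canonicity. This forces it to descend to a model in the MMP, which must then stop (Proposition \ref{prop:zero}).

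Apart from textbook material, all that we quote is collected in Remark \ref{rem:adjunction} and Theorem \ref{thm:foundations}. These are the results needed to run an MMP with scaling, to construct dlt blow-ups and to apply dlt adjunction, and all of them are used in \cite{TX23} as well. We do not simplify these foundations, and the published construction of flips does rely on \cite{LX23a}.

Several of our ideas have precedents. The way we deal with repeated thresholds in Section \ref{sec:proofs}, by a very general ample divisor, is that of \cite{HH20}, which is also followed in \cite{LT22,TX23}. Bounding Cartier indices along a klt MMP by means of a big linear system is an idea of Han, Qi and Zhuang \cite{HQZ25}, who use local volumes and the finite degree formula of \cite{XZ21}. Proposition \ref{prop:cyclic} is an elementary substitute for that theory. Hashizume \cite{Has26} used index bounds, and the finiteness of the linear forms attached to extremal rays, to prove termination for klt pairs with big boundary. Hu and Huang \cite{HuH26} then showed that \emph{every} MMP with ample scaling terminates for usual log canonical pairs. Their conclusion is stronger when $M=0$, but their proof needs Hashizume's method, the canonical bundle formula, the ACC for log canonical thresholds and Birkar's criterion. Finally, the existence of minimal models of projective generalized log canonical $\Q$-pairs in the preprint \cite{OAI26} uses the results of \cite{TX23} as an input.

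\section{Preliminaries}

We work over $\C$. Varieties are quasi-projective, and $X/Z$ denotes a projective morphism of normal varieties. Unless another base is named, the terms \emph{nef}, \emph{ample}, \emph{pseudo-effective} and \emph{MMP} and the symbol $\equiv$ are understood over $Z$. A divisor is \emph{NQC} if it is a non-negative real combination of nef Cartier divisors. We write $N^1(X/Z)$ for the real vector space of numerical classes of $\R$-Cartier divisors and $\rho(X/Z)$ for its dimension.

A \emph{model} of $X$ is a normal variety which is projective over $Z$ and birational to $X$ over $Z$. The pullbacks of an $\R$-Cartier divisor $L$ on a model define a b-divisor $\ol L$, which we call nef or NQC if $L$ is so. The trace of a b-divisor $\bQ$ on a model $Y$ is denoted by $\bQ_Y$, and $\bK$ is the canonical b-divisor. We mostly use the Negativity lemma \cite[Lemma 3.39]{KM98}, \cite[Lemma 2.3.26]{Fuj17} in the following form. If $\bQ$ is nef and $G$ is $\R$-Cartier on $Y$, then
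\begin{equation}\label{eq:neg}
\bQ_Y\le G\quad\Longrightarrow\quad \bQ\le\ol G .
\end{equation}

\subsection{Generalized pairs}

An \emph{NQC generalized pair}, or \emph{g-pair}, $(X/Z,B+M)$ consists of an effective $\R$-divisor $B$ on $X$ and an NQC b-divisor $\bM$, the \emph{nef part}, such that $D=K_X+B+M$ is $\R$-Cartier, where $M=\bM_X$. The \emph{log discrepancy} of a prime divisor $E$ over $X$ is
\begin{equation}\label{eq:discrepancy}
1+\mult_E\big(\bK+\bM-\ol D\big).
\end{equation}
The g-pair is \emph{lc} if all these numbers are non-negative. In that case the divisors of log discrepancy zero are the \emph{lc places}, and their finitely many centers on $X$ are the \emph{lc centers}. An lc g-pair is \emph{dlt} if $(X,B)$ is log smooth on an open set $U$ such that every lc center meets $U$ in an lc center of $(U,B|_U)$. Log resolutions are always chosen so that the nef part descends to them.

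\begin{dfn}
A divisor on $X$ is \emph{adjoint} if it equals $K_X+B+M$ for some NQC lc g-pair $(X/Z,B+M)$. It is \emph{polarized} if it is the sum of an adjoint divisor and an ample divisor.
\end{dfn}

If $D$ is adjoint and $P$ is NQC on $X$, then $D+P$ is adjoint, since adding $\ol P$ to the nef part does not change \eqref{eq:discrepancy}. In particular, polarized divisors are adjoint.

\begin{rem}[Adjunction]\label{rem:adjunction}
Let $S$ be an lc center of a $\Q$-factorial NQC dlt g-pair $(Y,B_Y+M_Y)$, or let $S=Y$. Then $S$ is normal. Let $W\to Y$ be a log resolution which is an isomorphism over the generic point of $S$, let $S'$ be the strict transform of $S$, and let $K_W+B_W+\bM_W$ be the pullback of $K_Y+B_Y+M_Y$. Write $(K_W+B_W)|_{S'}=K_{S'}+B_{S'}$ by log smooth adjunction. Then $(S',B_{S'}+\bM_W|_{S'})$ is the crepant pullback of an NQC lc g-pair on $S$; see \cite[Definition 4.7 and Remark 4.8]{BZ16} and \cite[Subsection 2.3]{HanLi22}. In particular, the coefficients of $B_{S'}$ are at most $1$, and they are non-negative along divisors which are not exceptional over $S$.

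For a usual dlt pair, $\Q$-factorial or not, the same construction gives a usual pair $(S,\Delta)$ with $S$ normal and $\Delta\ge0$. Its lc centers are the lc centers of $(Y,B_Y)$ properly contained in $S$. Moreover, an intersection of lc centers is a union of lc centers; see \cite[Theorems 4.16 and 4.19]{Kol13}.
\end{rem}

\subsection{Minimal models and Mori fiber spaces}

Let $(X/Z,B+M)$ be an NQC lc g-pair and let $\varphi\colon X\dashrightarrow X'$ be a model. Let $B'$ be the sum of $\varphi_*B$ and the reduced $\varphi^{-1}$-exceptional divisor. Assume that $D'=K_{X'}+B'+\bM_{X'}$ is $\R$-Cartier and that each divisor contracted by $\varphi$ has strictly larger log discrepancy on $X'$ than on $X$.

We call $X'$ a \emph{minimal model in the sense of Birkar-Shokurov} if $X'$ is $\Q$-factorial and $D'$ is nef. Suppose instead that $\varphi^{-1}$ contracts no divisor and that $X'$ is $\Q$-factorial whenever $X$ is. Then $X'$ is a \emph{minimal model} if $D'$ is nef. It is a \emph{Mori fiber space} if no log discrepancy decreases and $X'$ has a $D'$-negative extremal contraction onto a variety of smaller dimension.

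\subsection{The MMP for generalized pairs}

\begin{thm}\label{thm:foundations}
Let $D$ be an adjoint divisor on $X/Z$.
\begin{enumerate}[\normalfont (i)]
\item {\normalfont \cite[Theorem 1.1]{HL23}} If $D$ is not nef, then $\NEb(X/Z)$ has a $D$-negative extremal ray. Each such ray is spanned by a curve $C$ with $D\cdot C\ge-2\dim X$.

\item {\normalfont \cite[Theorems 1.5 and 1.6]{Xie22}, \cite[Theorem 1.2]{LX23b}} Each such ray $R$ has a contraction $g\colon X\to T$ over $Z$, and every Cartier divisor of degree zero on $R$ is the pullback of a Cartier divisor on $T$. If $g$ is birational, then there is a model $X^+$ with a small morphism $g^+\colon X^+\to T$, possibly an isomorphism, such that the pushforward $D^+$ of $D$ is $\R$-Cartier and ample over $T$.

\item {\normalfont \cite[Proposition 2.6]{HanLiu20}} If $D$ is nef, then it is NQC.

\item {\normalfont \cite[Proposition 3.9]{HanLi22}, cf.\ \cite[Theorem 3.4]{Bir12}} Let $(W,B_W)$ be a log smooth lc pair, let $M_W$ be NQC on $W$, and let $q\colon W\to X'$ be a birational morphism to a model. Assume that $K_W+B_W+M_W=q^*G+F$, where $G$ is $\R$-Cartier and $F\ge0$ is $q$-exceptional. Then finitely many steps of a $(K_W+B_W+M_W)$-MMP over $X'$ contract $F$ and yield a $\Q$-factorial dlt g-pair $(Y,B_Y+M_Y)$.
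\end{enumerate}
\end{thm}

In (iv) every contracted curve is negative on the transform of $F$, so $W\dashrightarrow Y$ is an isomorphism outside $\Supp F$. We may apply (iv) to a log resolution $W$ of an NQC lc g-pair $(X,B+M)$, taking for $B_W$ the strict transform of $B$ plus the reduced exceptional divisor. The result $h\colon Y\to X$ is a \emph{dlt blow-up}: it satisfies $K_Y+B_Y+M_Y=h^*(K_X+B+M)$, and its exceptional divisors are lc places.

The map $X\dashrightarrow X^+$ in (ii) is a \emph{step} of a $D$-MMP. An MMP \emph{terminates} if it reaches a model on which $D$ is nef or on which the chosen contraction is not birational. The next three lemmas are standard, cf.\ \cite[Subsections 2.3 and 5.6]{TX23} and \cite[Proposition 3.2]{Bir11}, and we include their proofs.

\begin{lem}\label{lem:step}
Let $X\dashrightarrow X^+$ be a step as in Theorem \ref{thm:foundations}{\normalfont (ii)} and set $\Sigma=\Exc(g)$.
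\begin{enumerate}[\normalfont (i)]
\item The step is an isomorphism over $T\setminus g(\Sigma)$. On any common resolution, $\ol D-\ol{D^+}$ is effective and its support is the preimage of $g(\Sigma)$.

\item If $L$ is $\R$-Cartier (resp.\ $\Q$-Cartier) on $X$, then so is its pushforward $L^+$, and
\[ \ol L-\ol{L^+}=\frac{L\cdot R}{D\cdot R}\,\big(\ol D-\ol{D^+}\big). \]
Pushforward induces a linear map $N^1(X/Z)\to N^1(X^+/Z)$, which is injective if $g$ is small. If $L$ is adjoint and $L\cdot R\le0$, then $L^+$ is adjoint with the same nef part.

\item If $D$ is polarized, then so is $D^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Over $T\setminus g(\Sigma)$ the $g^+$-ample divisor $D^+$ is a pullback from $T$, so $g^+$ is an isomorphism there. The trace $E$ of $\ol D-\ol{D^+}$ on a common resolution is exceptional over $T$, and $-E$ is nef over $T$. By the Negativity lemma, $E\ge0$ and $\Supp E$ contains every fiber that it meets. Each fiber over $g(\Sigma)$ contains a curve on which $E$ is negative.

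(ii) Set $u=(L\cdot R)/(D\cdot R)$. As $R$ is spanned by a curve, $L-uD$ is a real combination of Cartier divisors of degree zero on $R$. Hence $L=uD+g^*L_T$ and $L^+=uD^++(g^+)^*L_T$ for some $\R$-Cartier divisor $L_T$. This gives the first sentence, since an $\R$-Cartier $\Q$-divisor is $\Q$-Cartier. If $L\equiv0$, then $\ol L=\ol{L^+}$ by the formula. If $g$ is small and $L^+\equiv0$, then $\ol L=\ol{L^+}$ by \eqref{eq:neg} applied to $\pm\ol{L^+}$. The last claim follows from (i) and \eqref{eq:discrepancy}.

(iii) Let $H$ be ample with $D-H$ adjoint. Choose an ample divisor $H_T$ on $T$ such that $H-g^*H_T$ is ample, and set $G=g^*H_T+\delta D$ with $0<\delta\ll1$. Then $H-G$ and $G^+$ are ample. Thus $D-G$ is adjoint, and it is negative on $R$. By (ii), $D^+-G^+$ is adjoint.
\end{proof}

\begin{lem}\label{lem:picard}
Let $W/Z$ be smooth and let $W\dashrightarrow X'$ be a map to a model whose inverse contracts no divisor. If it contracts $e(X')$ prime divisors, then $e(X')+\rho(X'/Z)\le\rho(W/Z)$.
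\end{lem}

\begin{proof}
Let $L$ be $\R$-Cartier on $X'$, let $E$ be a real combination of the contracted divisors, and suppose that $G:=(\ol L)_W+E\equiv0$. Applying \eqref{eq:neg} to $\pm\ol G$ on $X'$ gives $\ol G=\ol L$, so $E=0$ and $L\equiv0$. Hence the contracted divisors and a basis of $N^1(X'/Z)$ give independent classes on $W$.
\end{proof}

\begin{lem}\label{lem:trivial}
Let $D$ be adjoint on $X$, and let $P=\sum r_jP_j$ with $P_j$ nef Cartier and $r_j>0$. Assume that $c\,r_j>2\dim X$ for all $j$. Then every ray contracted in a $(D+cP)$-MMP is trivial on the transforms of the $P_j$. These transforms remain nef and Cartier, and the b-divisors $\ol{P_j}$ do not change.
\end{lem}

\begin{proof}
A $(D+cP)$-negative extremal ray is $D$-negative. It is therefore spanned by a curve $C$ with $cP\cdot C<-D\cdot C\le2\dim X$, which forces $P_j\cdot C=0$ for all $j$. So the $P_j$ are pullbacks of nef Cartier divisors on the base of the contraction. If the contraction is birational, then the hypotheses hold again after the step.
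\end{proof}

Let $D$ be adjoint and $A$ ample on $X$. In a $D$-MMP $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ we write $g_i\colon X_i\to T_i$ for the $i$-th contraction, $R_i$ for its ray, $\Sigma_i$ for its exceptional locus, and $L_i$ for the pushforward to $X_i$ of a divisor $L$ on $X$. The MMP is \emph{with scaling of $A$} if $(D_i+\lambda_iA_i)\cdot R_i=0$ for all $i$, where
\[ \lambda_i=\min\{t\ge0\mid D_i+tA_i\text{ is nef}\} \]
is the \emph{nef threshold}. By Lemma \ref{lem:step}, the $\lambda_i$ are non-increasing, and
\begin{equation}\label{eq:scaling}
D_i+tA_i\ \text{ is adjoint and }\ \ol{D_i+tA_i}\le\ol{D+tA}\qquad\text{for }0\le t\le\lambda_i .
\end{equation}
The same lemma shows that $D_i+tA_i$ is polarized for $0<t<\lambda_i$. If $\lambda_i>0$, then a suitable ray $R_i$ exists. Indeed, $P=D_i+\lambda_iA_i$ is NQC by Theorem \ref{thm:foundations}(iii), and $D_i+cP$ is not nef for any $c>0$, so Lemma \ref{lem:trivial} provides one.

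\section{Bounding a cyclic action}

The goal of this section is the following local statement, which we will apply to index one covers. A \emph{form} is a homogeneous polynomial in $d+1$ variables, and $\mu_r$ is the group of $r$-th roots of unity. The limiting argument in the proof goes back to Angehrn and Siu \cite{AS95}, and the use of vanishing is a variant of the Koll\'ar-Shokurov connectedness argument.

\begin{prop}\label{prop:cyclic}
Let $(S,\Delta)$ be a pair with $\dim S\le n$ and $\Delta$ an effective $\Q$-divisor. Let $\mu_r$ act on $(S,\Delta)$ and fix a closed point $s$. Let $z_0,\dots,z_d$ be non-zero regular functions on $S$ with $\zeta^*z_l=\zeta z_l$ for all $\zeta\in\mu_r$, and let $c>0$. Assume that
\begin{enumerate}[\normalfont (a)]
\item $z_1/z_0,\dots,z_d/z_0$ is a transcendence basis of $\C(z_0,\dots,z_d)$ over $\C$, and
\item $\big(S,\Delta+\frac cm\dv p(z)\big)$ is klt at $s$ for every non-zero form $p$ of any degree $m\ge1$.
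\end{enumerate}
Then $r\le(n+1)a^d$, where $a=\lceil2(n+1)/c\rceil$.
\end{prop}

\begin{proof}
Set $b=a^{d+1}r$ and $\gamma=(n+1)/(ar)$, and assume for contradiction that $r>(n+1)a^d=\gamma b$. Let $m_j$ be the integer in $[r,2r)$ which is congruent to $j$ modulo $r$. Consider the vector space $\mathcal V$ of functions
\[ F=\sum_{j=0}^b p_j(z)\,t^j\quad\text{on }S\times\Af^1,\qquad p_j\text{ a form of degree }m_j . \]
They are invariant under $(w,t)\mapsto(\zeta w,\zeta^{-1}t)$ for $\zeta\in\mu_r$. For $F\neq0$, call a point \emph{bad for $F$} if $(S\times\Af^1,\Delta\times\Af^1+\gamma\dv F)$ is not klt there.

\medskip

\emph{Step 1: The point $(s,1)$ is bad for some $F$.} By (a) we have
\[ \dim\mathcal V\ge(b+1)\binom{r+d}{d}>\binom{ar+d}{d+1}, \]
and the image of $(z,t)\colon S\times\Af^1\to\Af^{d+2}$ has dimension $d+1$. Vanishing to order $ar$ at a smooth point of this image imposes at most $\binom{ar+d}{d+1}$ linear conditions. So, given a general point of $S\times\Af^1$, some $F\ne0$ has multiplicity at least $ar$ there. This point is bad for $F$, because $\gamma ar=n+1$.

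It now suffices to recall why the set
\[ \mathcal N=\{([F],w)\mid w\text{ is bad for }F\}\subseteq\PP(\mathcal V)\times(S\times\Af^1) \]
is closed, for then its projection to $S\times\Af^1$ is closed and dense. Let $T\subseteq\PP(\mathcal V)$ be a closed subvariety, and form the total pair of the family over a resolution of $T$. Its non-klt locus has closed image in $T\times(S\times\Af^1)$. This image lies in $\mathcal N$ by inversion of adjunction \cite[Theorem 5.50]{KM98}, and it agrees with $\mathcal N$ over a dense open subset of $T$ by generic smoothness. Thus $\mathcal N$ is closed by Noetherian induction.

\medskip

\emph{Step 2: The singularity spreads along the fiber.} Fix $F$ as in Step 1, and let $j$ be the least index with $p_j\ne0$. Regard $F/t^j$ as a section of $\OO(b)$ on $S\times\PP^1$, and let $G$ be its divisor. Let $\mathcal J$ be the multiplier ideal of $(S\times\PP^1,\Delta\times\PP^1+\gamma G)$, and let $\mathcal J_s$ be its image in $\OO_{\{s\}\times\PP^1}$. By invariance, $\mathcal J_s$ vanishes at the $r$ points $(s,\zeta)$ with $\zeta\in\mu_r$.

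The log canonical divisor of this pair has degree $\gamma b-2<r-2$ on the fibers of $\mathrm{pr}\colon S\times\PP^1\to S$. By Nadel vanishing \cite[Theorem 3.4.2]{Fuj17} we get $R^1\mathrm{pr}_*\big(\mathcal J(r-2)\big)=0$. As the fibers are curves, $R^1\mathrm{pr}_*$ is right exact, so
\[ H^1\big(\PP^1,\mathcal J_s(r-2)\big)=0 . \]
If $\mathcal J_s\neq0$, then $\mathcal J_s(r-2)$ is a line bundle of degree at most $-2$, which is impossible. Hence $\mathcal J_s=0$, and the pair is not klt at $(s,0)$. By inversion of adjunction along $S\times\{0\}$, the pair $(S,\Delta+\gamma\dv p_j(z))$ is not klt at $s$. Since $\gamma m_j<2(n+1)/a\le c$, this contradicts (b).
\end{proof}

\section{The limit of the nef thresholds}

Throughout this section $(X/Z,B+M)$ is an NQC lc g-pair of dimension $n$, we set $D=K_X+B+M$, and $A$ is ample. We consider an \emph{infinite} $D$-MMP with scaling of $A$ and set $\lambda=\lim\lambda_i$.

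\begin{prop}\label{prop:positive}
If $\lambda_i>\lambda$ for all $i$, then $\lambda=0$.
\end{prop}

\begin{proof}
Assume that $\lambda>0$. Set $\Gamma=D+\lambda A$, which is adjoint with nef part $\bN=\bM+\lambda\ol A$. Our sequence is a $\Gamma$-MMP. By a \emph{center} of $X_i$ we mean $X_i$ itself or an lc center of $(X_i,B_i+\bN_{X_i})$.

\medskip

\emph{Step 1: Choice of a center.} By Lemma \ref{lem:step}(i), the centers of $X_{i+1}$ are the strict transforms of those centers of $X_i$ which are not contained in $\Sigma_i$. So $X_i\dashrightarrow X$ is an isomorphism at the generic point of every center, and there is a $k$ such that no center is contained in $\Sigma_i$ for $i\ge k$. Choose a center $V_k$, with transforms $V_i\subseteq X_i$ and $V\subseteq X$, such that
\[ I=\{i\ge k\mid V_i\cap\Sigma_i\ne\emptyset\} \]
is infinite and $d=\dim V$ is as small as possible. This is possible because $X_k$ is a center. Let $J_i\subseteq X_i$ be the union of the centers of dimension less than $d$. After increasing $k$, each map $X_k\dashrightarrow X_i$ with $i\ge k$ identifies a neighborhood of $J_k$ with a neighborhood of $J_i$.

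Fix a log resolution $W\to X_k$ which dominates $X$, and write the pullback of $\Gamma_k$ as $K_W+B_W+\bN_W$. Let $S$ be minimal among the strata of $B_W^{=1}$ which map onto $V_k$, where $S=W$ if $V=X$. Write $(K_W+B_W)|_S=K_S+B_S$. By minimality, every component of $B_S^{=1}$ maps into $J_k$.

For each $i\ge k$ choose a log resolution of $X_i$ which dominates $W$ and agrees with $W$ over the generic point of $V_i$. From it construct a dlt blow-up $h_i\colon Y_i\to X_i$ of $(X_i,B_i+\bN_{X_i})$. The divisor $F$ contracted in this construction contains no lc place, so it avoids the generic point of $S$. Hence $W\dashrightarrow Y_i$ is an isomorphism at that point. The transform $S_i$ of $S$ is an lc center on $Y_i$, or $Y_i$ itself, and it maps onto $V_i$. Since the $h_i$-exceptional divisors are lc places, $X_i\dashrightarrow X$ is an isomorphism at the generic points of their images. Therefore
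\begin{equation}\label{eq:trace}
h_i^*L_i=(\ol L)_{Y_i}\qquad\text{for every $\R$-Cartier divisor $L$ on $X$.}
\end{equation}

\medskip

\emph{Step 2: A uniform klt bound.} This step is modelled on \cite[Lemma 5.1(i)]{HuH26}. Let $L$ be a very ample divisor on the quasi-projective variety $X$. Choose sections $y_0,\dots,y_d$ of $\OO_X(L)$ such that $y_0|_V\neq0$ and $y_1/y_0,\dots,y_d/y_0$ restrict to a transcendence basis of $\C(V)$. We may assume that $L=\dv y_0$. Let $\mathcal G$ be the set of divisors $\frac1m\dv p(y)$, where $p$ is a non-zero form of any degree $m\geq1$. None of them contains $V$.

On a smooth projective compactification of $S$, extend the pullback of $L$ to a divisor $L'$ with $L'+\dv(y_l/y_0)\ge0$ for all $l$. For $G\in\mathcal G$, the pullback $G|_S$ extends to an effective divisor which is $\Q$-linearly equivalent to $L'$. So its multiplicities are bounded by the degree of $L'$ in a fixed projective embedding. On a smooth variety, an effective divisor with multiplicities less than $1$ is klt \cite[Proposition 9.5.13]{Laz04}. By convexity, there is thus a rational $c>0$ such that $(S,B_S+cG|_S)$ is sub-klt outside $B_S^{=1}$ for all $G\in\mathcal G$. We take $c$ so small that $\lambda A-cL$ is ample.

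Fix $i\ge k$ and write $Y=Y_i$, $\Theta=\lfloor B_{Y}\rfloor$ and $G_Y=h_i^*G_i$. As $Y$ is $\Q$-factorial, $(Y,\Theta)$ is a usual dlt pair. Let $(S_i,\Delta_i)$ be obtained from it by adjunction. The b-divisor $\bQ=\bN-c\,\ol G$ is nef, so \eqref{eq:trace} and \eqref{eq:neg} give
\[ \ol{K_Y+\Theta+cG_Y}\ \le\ \ol{\Gamma_i}-\ol{\bQ_Y}\ \le\ \ol{\Gamma_k}-\bQ\ =\ \ol{K_W+B_W}+c\,\ol G . \]
The two ends agree near the generic point of $S$. Restricting to the transform of $S$ on a common log resolution, we see that the log discrepancies of $(S_i,\Delta_i+cG_Y|_{S_i})$ are at least those of $(S,B_S+cG|_S)$. Any non-klt place of the former pair therefore lies over $J_k$, and hence over $J_i$. Thus
\begin{equation}\label{eq:klt}
(S_i,\Delta_i+cG_Y|_{S_i})\ \text{ is klt outside $h_i^{-1}(J_i)$ for all }G\in\mathcal G .
\end{equation}

\medskip

\emph{Step 3: The Cartier index of $h_i^*L_i$ at closed points $s\in S_i$ is bounded independently of $i$ and $s$.} If $h_i(s)\in J_i$, then it divides the Cartier index of $L_k$. Assume that $h_i(s)\notin J_i$. Shrink $X_i$ around $h_i(s)$ so that $eL_i=\dv f$ for some integer $e>0$ and some regular function $f$. Let $\pi\colon\widetilde Y\to Y$ be the normalization of $Y$ in the field $\C(X)(z_0)$, where $z_0^e=f$. Its Galois group acts faithfully on $z_0$ by roots of unity. The divisor $h_i^*L_i$ is integral by \eqref{eq:trace}, so $\pi$ is \'etale over the smooth locus of $Y$. Hence $(\widetilde Y,\pi^*\Theta)$ is dlt by \cite[Proposition 5.20]{KM98}.

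Let $\tilde s$ be a point over $s$, let $\mu_r$ be its stabilizer, and let $\widetilde S$ be a component of $\pi^{-1}(S_i)$ through $\tilde s$. Adjunction gives a pair $(\widetilde S,\widetilde\Delta)$ with $K_{\widetilde S}+\widetilde\Delta=\pi^*(K_{S_i}+\Delta_i)$. It is klt at $\tilde s$ by \eqref{eq:klt} and \cite[Proposition 5.20]{KM98}. By Remark \ref{rem:adjunction}, no other component of $\pi^{-1}(S_i)$ passes through $\tilde s$. So $\mu_r$ acts on $(\widetilde S,\widetilde\Delta)$.

Set $z_l=z_0\,y_l/y_0$. For $G=\frac1m\dv p(y)$ we have $\frac1m\dv p(z)=\pi^*G_Y\ge0$. In particular, the $z_l$ are regular. Their restrictions to $\widetilde S$ satisfy condition (a) of Proposition \ref{prop:cyclic}, because $z_0^e$ restricts to the non-zero element $f|_{V_i}$ of $\C(V)$. They satisfy (b) by \eqref{eq:klt}. Hence $r$ is bounded in terms of $n$ and $c$. Finally, $\widetilde Y/\mu_r\to Y$ is \'etale at the image of $\tilde s$, and the pullback of $r\,h_i^*L_i$ under this map is $\dv z_0^r$. So $r\,h_i^*L_i$ is Cartier at $s$.

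\medskip

\emph{Step 4: Only finitely many thresholds occur for $i\in I$.} Fix very ample divisors $L^1,\dots,L^\rho$ whose classes form a basis of $N^1(X/Z)$. By Step 3 there is an integer $r>0$ such that every $r\,h_i^*L^j_i$ with $i\ge k$ is Cartier near $S_i$. Let $\Omega$ be the set of divisors $H$ on $X$ such that both $H$ and $\lambda A-H$ are ample. For $H\in\Omega$, replacing the nef part $\bN$ by $\bM+\ol H$ on $Y_i$ does not decrease log discrepancies, by \eqref{eq:neg}, and does not change them near the generic point of $S_i$. By \eqref{eq:trace} we obtain a dlt g-pair with adjoint divisor $h_i^*(D_i+H_i)$, to which Remark \ref{rem:adjunction} applies along $S_i$.

We claim that for each $i\in I$ some positive multiple $\ell$ of the linear form $L\mapsto L_i\cdot R_i$ on $N^1(X/Z)$ satisfies
\begin{equation}\label{eq:form}
r\,\ell(L^j)\in\Z\ \text{ for all }j,\qquad \ell(D+H)\ge-2n\ \text{ for all }H\in\Omega .
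\end{equation}

Assume first that $V_i\to T_i$ contracts a curve. Then the pullback of $D_i+\frac\lambda2A_i$ to $S_i$ is negative on some extremal ray of $\NEb(S_i/T_i)$. Let $C$ be a curve in this ray of least degree with respect to an ample Cartier divisor, and set $\ell(L)=h_i^*L_i\cdot C$. The curve $h_i(C)$ spans $R_i$. The first condition in \eqref{eq:form} is clear. The second follows from Theorem \ref{thm:foundations}(i) on $S_i/T_i$ and the minimality of $C$.

Assume now that $V_i\to T_i$ is finite. Since $S_{i+1}$ is normal and maps to $T_i$, the rational map $S_{i+1}\dashrightarrow V_i$ is a morphism. Take a common log resolution of $W$, $Y_i$ and $Y_{i+1}$ which is an isomorphism over the generic point of $S$. Let $S'$ be the transform of $S$ on it, and set
\[ E(L)=\big(\ol{L_{i+1}}-\ol{L_i}\big)\big|_{S'} . \]
As $V_i$ meets $\Sigma_i$ without being contained in it, Lemma \ref{lem:step} shows that $E(L)$ is well defined and that $-E(\Gamma)$ is effective and non-zero. Moreover, $E(\Gamma)$ is numerically trivial over $S_{i+1}$, since both $S'\to X_i$ and $S'\to X_{i+1}$ factor through $S_{i+1}$. By the Negativity lemma, $E(\Gamma)$ has a component $Q$ which is not exceptional over $S_{i+1}$. Set $\ell(L)=\mult_QE(L)$. This is a positive multiple of $L\mapsto L_i\cdot R_i$ by Lemma \ref{lem:step}(ii), and $r\,\ell(L^j)\in\Z$ by the choice of $r$. For $H\in\Omega$, let $\beta_i$ and $\beta_{i+1}$ be the coefficients of $Q$ in the divisors $B_{S'}$ that Remark \ref{rem:adjunction} attaches to the above g-pairs on $Y_i$ and $Y_{i+1}$. Then $\beta_i\le1$ and $\beta_{i+1}\ge0$, so $\ell(D+H)=\beta_{i+1}-\beta_i\ge-1$. The claim is proved.

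Choose $\varepsilon>0$ such that $\frac\lambda2A\pm\varepsilon L^j\in\Omega$ for all $j$. Since $\ell(D+\frac\lambda2A)<0$, it follows from \eqref{eq:form} that $|\ell(L^j)|\le2n/\varepsilon$. So only finitely many forms $\ell$ occur, and $\lambda_i=-\ell(D)/\ell(A)$ takes only finitely many values on the infinite set $I$. This is impossible, because $\lambda_i>\lambda$ and $\lambda_i\to\lambda$.
\end{proof}

The next result is the case of Birkar's criterion that remains to be proved. The last paragraph of its proof uses the length of extremal rays in the manner of \cite[Section 4]{BZ16}.

\begin{prop}\label{prop:zero}
If $(X,B+M)$ has a minimal model in the sense of Birkar-Shokurov, then $\lambda>0$.
\end{prop}

\begin{proof}
Assume that $\lambda=0$. Let $X'$ be such a minimal model, with nef divisor $D'=K_{X'}+B'+\bM_{X'}$, and set $\bP=\ol{D'}$. By definition $\bP_X\le D$, so $\bP\le\ol D$ by \eqref{eq:neg}. In particular $D'$ is adjoint, so $\bP$ is NQC by Theorem \ref{thm:foundations}(iii).

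Let $W$ be a log resolution of $X$ which dominates $X'$, and let $B_W$ be the strict transform of $B$ plus the reduced exceptional divisor over $X$. Then
\[ \bP_W\le(\ol D)_W\le K_W+B_W+\bM_W , \]
and the two ends have the same pushforward to $X'$. Theorem \ref{thm:foundations}(iv) over $X'$ yields a $\Q$-factorial model $Y$ with $K_Y+B_Y+\bM_Y=(\ol D)_Y=\bP_Y$ and $\bP=\ol{\bP_Y}$. Set $A_Y=(\ol A)_Y$ and $\Xi=\ol{A_Y}-\ol A$. For some $\varepsilon>0$, the finitely many steps of $W\dashrightarrow Y$ remain negative when $\varepsilon\ol A$ is added to the nef part. The resulting g-pair on $Y$ is then lc, that is,
\begin{equation}\label{eq:lcY}
1+\mult_E(\bK+\bM-\bP-\varepsilon\,\Xi)\ge0\qquad\text{for every prime divisor $E$ over $X$.}
\end{equation}

By \eqref{eq:scaling}, the nef b-divisor $\ol{D_i+\lambda_iA_i}$ has trace at most $\bP_Y+\lambda_iA_Y$ on $Y$. By \eqref{eq:neg}, it is at most $\bP+\lambda_i\ol{A_Y}$. We also have $\ol A\le\ol{A_i}$ by \eqref{eq:neg}. Hence
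\begin{equation}\label{eq:squeeze}
\ol{D_i}-\bP\le\lambda_i\,\Xi\qquad\text{for all }i .
\end{equation}
Take $i\gg0$. By Lemma \ref{lem:picard}, all steps from $X_i$ on are small, so $\ol{D_j}$ has trace $D_i$ on $X_i$ for all $j\ge i$. Letting $j\to\infty$ in \eqref{eq:squeeze} gives $D_i\le\bP_{X_i}$, and equality holds because $\bP\le\ol D$. Set $c=\varepsilon/\lambda_i-1$, which is as large as we wish. Then $X_i$, $B_i$ and the nef part $\bM+c\bP$ form a g-pair with $K_{X_i}+B_i+M_i+c\bP_{X_i}=(1+c)D_i$. It is lc by \eqref{eq:lcY}, since \eqref{eq:squeeze} gives
\[ \bK+\bM+c\bP-(1+c)\ol{D_i}\ \ge\ \bK+\bM-\bP-\varepsilon\,\Xi . \]

Write $D'=\sum r_jP_j$ with $P_j$ nef Cartier and $r_j>0$. We may assume that $c\,r_j>2n$ for all $j$. Construct a dlt blow-up $h\colon Y'\to X_i$ of the above g-pair from a log resolution dominating $X'$. By Lemma \ref{lem:trivial} over $X_i$, each $\ol{P_j}$ descends to a nef Cartier divisor on $Y'$, and $K_{Y'}+B_{Y'}+\bM_{Y'}$ is adjoint. This last divisor is numerically equivalent to $-c\bP_{Y'}$ over $X_i$. If $\bP_{Y'}$ were not numerically trivial over $X_i$, then Theorem \ref{thm:foundations}(i) would give a curve $C$ with $0<c\bP_{Y'}\cdot C\le2n$, contrary to the choice of $c$. Hence $\bP_{Y'}=h^*D_i$ by the Negativity lemma. So $D_i$ is nef, although the MMP is infinite.
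\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proofs}

It remains to construct an MMP with scaling in which no threshold is repeated infinitely often. We do this as in \cite[Section 6]{HH20}, starting with the polarized case.

\begin{thm}\label{thm:polarized}
If $D$ is a polarized divisor on $X/Z$, then some $D$-MMP terminates.
\end{thm}

\begin{proof}
Fix a resolution of $X$. By Lemma \ref{lem:picard}, among the models $X'$ reached by finitely many steps of a $D$-MMP there is one for which $(e(X'),\rho(X'/Z))$ is lexicographically maximal. By Lemma \ref{lem:step}(iii) we may replace $X$ with it. Then every step of every $D$-MMP is small and induces an isomorphism on $N^1$, by Lemma \ref{lem:step}(ii).

Choose an ample divisor $H$ such that $D-H$ is adjoint and
\begin{equation}\label{eq:general}
\ell(D)\,\ell'(H)\ne\ell'(D)\,\ell(H)
\end{equation}
for all linearly independent rational linear forms $\ell,\ell'$ on $N^1(X/Z)$ with $\ell(D)\ne0$. This is possible because the first condition holds for all sufficiently small ample classes, while the second excludes countably many hyperplanes.

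Run a $(D-H)$-MMP with scaling of $H$ for as long as its thresholds $\lambda_i$ exceed $1$. This is a $D$-MMP, and we are done if it stops. Assume that it is infinite. By Proposition \ref{prop:positive}, we have $\lambda_i=\lambda_{i+1}$ for some $i$. Curves spanning $R_i$ and $R_{i+1}$ define rational linear forms on $N^1(X/Z)$ which are negative on $D$ and vanish on $D+(\lambda_i-1)H$. By \eqref{eq:general} these forms are proportional. The pullback of an ample divisor on $T_i$ is trivial on $R_i$, and therefore also on $R_{i+1}$. Thus $X_{i+1}\to T_i$ contracts $R_{i+1}$. This is absurd, since $D_{i+1}$ is ample over $T_i$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X/Z,B+M)$ be an NQC lc g-pair, set $D=K_X+B+M$, and let $A$ be ample. If $(X,B+M)$ has a minimal model in the sense of Birkar-Shokurov (resp.\ if $D$ is not pseudo-effective), then some $D$-MMP with scaling of $A$ terminates with a minimal model (resp.\ a Mori fiber space). Conversely, if $(X,B+M)$ has a minimal model, then it has one in the sense of Birkar-Shokurov.
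\end{thm}

\begin{proof}
Suppose that a $D$-MMP with scaling of $A$ has reached $X_i$ and that $\lambda_i>0$. The nef divisor $P=D_i+\lambda_iA_i$ is adjoint, hence NQC, and $G=D_i+\frac{\lambda_i}2A_i$ is polarized. Choose $c$ for $G$ and $P$ as in Lemma \ref{lem:trivial}. Since $G+cP$ is polarized, some $(G+cP)$-MMP terminates by Theorem \ref{thm:polarized}. Along it $P$ stays nef and is trivial on each contracted ray. As $2G=D_i+P$, these rays are negative on the transforms of $D$. So this MMP continues our $D$-MMP with scaling of $A$, with constant threshold $\lambda_i$. It ends either with a contraction which is not birational, or with a model on which the transform of $G+cP$ is nef. In the second case the threshold has dropped to at most $\frac{2c+1}{2c+2}\lambda_i$.

Start with $X_1=X$ and repeat this procedure. If it never ends, then we obtain an infinite $D$-MMP with scaling of $A$ such that $\lambda_i>\lambda:=\lim\lambda_j$ for all $i$. Proposition \ref{prop:positive} gives $\lambda=0$. Each $D+\lambda_iA$ is pseudo-effective by \eqref{eq:scaling}, so $D$ is pseudo-effective. By hypothesis, $(X,B+M)$ then has a minimal model in the sense of Birkar-Shokurov, which contradicts Proposition \ref{prop:zero}.

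Thus the MMP terminates, say on $X_m$. By Lemma \ref{lem:step}, log discrepancies do not decrease, they increase strictly for contracted divisors, and $X_m$ is $\Q$-factorial if $X$ is. So $X_m$ is a minimal model or a Mori fiber space. In the first case $D$ is pseudo-effective, as $\ol{D_m}\le\ol D$. In the second case $D_m$ is negative on a covering family of curves, so neither $D_m$ nor $D$ is pseudo-effective. The existence of a minimal model in the sense of Birkar-Shokurov makes $D$ pseudo-effective by \eqref{eq:neg}, so the outcome is as stated.

Finally, a dlt blow-up of a minimal model extracts only lc places, and none of these is a divisor on $X$, because contracted divisors have positive log discrepancy on the minimal model. It is therefore a minimal model in the sense of Birkar-Shokurov.
\end{proof}

\end{document}
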